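\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title[Hypergeometric functions with an arbitrary parameter]
{Fast evaluation of hypergeometric functions with an arbitrary parameter and of Mellin integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1987, P.~Borwein showed that a hypergeometric function with arbitrary complex parameters can be
evaluated to $n$ bits in $n^{3/2+o(1)}$ bit operations. We lower the exponent to $7/5+\varepsilon$
for every function ${}_pF_q,$ $p\le q+1,$ in which the argument and one parameter are arbitrary and
the other parameters are fixed Gaussian rationals. This covers the Bessel, incomplete gamma and
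parabolic cylinder functions with both variables arbitrary. For a fixed rational argument, and for
Mellin integrals of solutions of linear differential equations, we obtain the exponent
$4/3+\varepsilon.$ The algorithms are deterministic.
\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.} Let $p\le q+1,$ and let $a_1,\dots,a_p,b_1,\dots,b_q\in\CC,$ $b_j\ne0,-1,-2,\dots.$
Consider the hypergeometric function
\begin{equation}
{}_pF_q(a_1,\dots,a_p;b_1,\dots,b_q;x)=\sum_{k=0}^\infty
\frac{(a_1)_k\cdots(a_p)_k}{(b_1)_k\cdots(b_q)_k}\,\frac{x^k}{k!},
\label{hyp}
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1).$ For $p=q+1$ it is continued to $x\notin[1,\infty).$
We are interested in the number of bit operations needed to find its value to within $2^{-n}.$

If the parameters and the argument are fixed rational numbers, binary splitting solves this problem in
$n^{1+o(1)}$ operations (see \cite{bz}). The bit-burst method of D.~V.~and G.~V.~Chudnovsky \cite{ch2}
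and van der Hoeven \cite{ho1,ho2} gives the same bound for an arbitrary argument. It relies on the
differential equation in $x$ and does not apply to the parameters. As soon as one parameter is an
arbitrary real number, as in the Bessel function $J_\nu(1),$ the known method is to group the terms
of (\ref{hyp}) into blocks of length $\sqrt n$ and use fast polynomial evaluation. This was done by
P.~Borwein \cite{bo} and, for general recurrences, in \cite{ch1}, and it costs
\begin{equation}
n^{3/2+o(1)}
\label{old}
\end{equation}
bit operations. Johansson \cite{jo1,jo2} gives an account of the later developments. To our knowledge,
(\ref{old}) has remained the best published bound for one arbitrary parameter, even when the argument is rational.

Here we show that the exponent $3/2$ in this problem is not optimal. We do not sum the series
(\ref{hyp}). We use the difference equation in the parameter, and pass from a rational value of the
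parameter to an arbitrary one by means of finitely many weighted sums.

We fix some notation. Put $\DD_h=2^{-h}\ZZ[i].$ To compute a number {\it to $n$ bits} means to find it
with absolute error at most $2^{-n}.$ All functions below are holomorphic near the compact sets considered,
so we may assume that their arguments are given as elements of $\DD_{O(n)}.$ The symbol $\tO$ hides
logarithmic factors, and $\varepsilon$ is any fixed positive number. Implied constants may depend on
$\varepsilon,$ on the function and on the compact set. All algorithms are deterministic.

\begin{theorem}\label{t1}
Fix all parameters in {\rm(\ref{hyp})} but one in $\QQ(i),$ denote the remaining one by $s,$ and denote the
function by $f(s,x).$ Let $K$ be a compact set of pairs $(s,x)\in\CC^2,$ where $s\ne0,-1,-2,\dots$ if $s$ is a
lower parameter, and $x\notin[1,\infty)$ if $p=q+1.$ Then for $(s,x)\in K$ the value $f(s,x)$ can be computed to $n$ bits in
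$$
O(n^{7/5+\varepsilon})
$$
bit operations. If $x\in\QQ(i)$ is fixed, then $O(n^{4/3+\varepsilon})$ bit operations suffice.
\end{theorem}

For the following classical functions no rationality assumption is left.

\begin{corollary}\label{c1}
The Bessel functions $J_\nu(x),$ $Y_\nu(x),$ $I_\nu(x),$ $K_\nu(x)$ can be computed to $n$ bits in
$O(n^{7/5+\varepsilon})$ bit operations, uniformly on compact subsets of $\CC\times(\CC\setminus(-\infty,0]).$
\end{corollary}

\begin{corollary}\label{c2}
The same holds for the incomplete gamma function $\Gamma(\nu,x)$ and for the parabolic cylinder function $D_\nu(x).$
\end{corollary}

{\it Remark.} Theorem \ref{t1} allows only one arbitrary parameter. For two or more independent
arbitrary parameters we do not improve (\ref{old}).

\medskip

{\bf 2.} Let ${\mathcal C}$ be a polygonal path in $\CC\setminus\{0\}$ with vertices in $\QQ(i),$ and fix a branch of
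$\log u$ along it. It is classical that the Mellin integral over ${\mathcal C}$ of a solution of a linear
differential equation satisfies a linear difference equation in $s.$ Difference equations have long been used for computation.
In Miller's algorithm (see \cite{ga}), for example, a minimal solution is found up to a factor, and the factor is
determined from a known weighted sum. Our method is related to this idea, but the solution
need not be minimal.

\begin{theorem}\label{t2}
Let $\varphi$ satisfy a linear differential equation with coefficients in $\QQ(i)[u]$ that has no singular points on
${\mathcal C},$ and let its initial values at the beginning of ${\mathcal C}$ lie in $\QQ(i).$ Then for $s$ in a bounded
subset of $\CC$ the integral $\int_{\mathcal C}u^{s-1}\varphi(u)\,du$ can be computed to $n$ bits in
$O(n^{4/3+\varepsilon})$ bit operations.
\end{theorem}

Both theorems follow from a statement in which the equation depends on a number $x$ of moderate length.
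Let ${\mathcal X}\subset\CC$ be compact, let $\theta=u\,d/du,$ and let $\varphi_x,$ $x\in{\mathcal X},$ be
a solution along ${\mathcal C}$ of the equation
\begin{equation}
{\mathcal L}_x\varphi_x=0,\qquad {\mathcal L}_x=\sum_{j=0}^{r_0}u^jP_j(\theta,x),\qquad P_j\in\ZZ[i][\theta,x].
\label{ode}
\end{equation}
We assume the following.
\begin{itemize}
\item[(a)] $P_0(\theta,x)=c(x)P(\theta),$ where $P\ne0$ and $c$ has no zeros in ${\mathcal X}.$
\item[(b)] On discs of a fixed radius centred at the points of ${\mathcal C},$ the corresponding branches of
$\varphi_x$ are holomorphic and bounded uniformly in $x.$
\item[(c)] At any fixed point of $\QQ(i)$ inside one of these discs, $\varphi_x$ and any fixed derivative of it can be
computed to $t$ bits in $\tO(t)$ operations for $x\in{\mathcal X}\cap\DD_t.$
\end{itemize}

\begin{proposition}\label{p1}
Let $1\le h\le\sqrt n$ and $x\in{\mathcal X}\cap\DD_h.$ For $s$ in a bounded subset of $\CC$ the integral
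$$
I(s,x)=\int_{\mathcal C}u^{s-1}\varphi_x(u)\,du
$$
can be computed to $n$ bits in $O(n^{4/3+\varepsilon}h^{1/3})$ bit operations.
\end{proposition}

\section{Auxiliary lemmas}

We use without comment that arithmetic with integers and polynomials, product and remainder trees, Chinese
remaindering and the elementary functions take quasi-linear time \cite{bz,gg}. We also need three known results.

\begin{lemma}[{Kedlaya and Umans \cite{ku}; see also \cite{hl}}]\label{ku}
Fix $m.$ A polynomial over the ring $\ZZ[i]/r\ZZ[i]=(\ZZ/r\ZZ)[Z]/(Z^2+1)$ in $m$ variables, of degree less than $d$ in each of them,
can be evaluated at $W$ given points in $O\bigl((d^m+W)^{1+\varepsilon}(\log r)^{1+\varepsilon}\bigr)$ bit operations.
\end{lemma}

\begin{lemma}[{Erd\'elyi \cite{er}; see also \cite[\S5.1]{be}}]\label{remez}
There is an absolute constant $c_0$ with the following property. If $T$ is a trigonometric polynomial of degree at most $L,$ and
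$|T|\le1$ on $[-\pi,\pi]$ outside a set of measure at most $\lambda\le\pi/2,$ then $|T|\le e^{c_0\lambda L}$ on $[-\pi,\pi].$
\end{lemma}

The case of complex coefficients follows from the real case applied to ${\rm Re}(e^{i\alpha}T).$

\begin{lemma}[{see \cite{ch2,ho1,ho2}}]\label{burst}
The following functions and their derivatives of fixed order can be computed to $t$ bits in $\tO(t)$ operations:

$(i)$ a function {\rm(\ref{hyp})} with fixed parameters in $\QQ(i),$ uniformly on compact subsets of $\CC$
(of $\CC\setminus[1,\infty)$ if $p=q+1$);

$(ii)$ a fixed branch of the function $\varphi$ of Theorem {\rm\ref{t2}} at a fixed ordinary point in $\QQ(i).$
\end{lemma}

\section{Products of shifted polynomial matrices}

The next lemma carries the inverse Kronecker substitution and the multimodular reduction of \cite{ku} over to
approximate evaluation. The size of the polynomial and the precision enter its bound additively.

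\begin{lemma}\label{eval}
Let $G\in\ZZ[i][y]$ have degree less than $D$ and coefficients of modulus less than $2^B.$ Let $t\ge B,$ and let
$y_1,\dots,y_J\in\DD_t,$ $|y_j|\le1.$ Then all the values $G(y_j)$ can be computed to $t$ bits in
$O(S^{1+\varepsilon})$ bit operations, where $S=DB+Jt.$
\end{lemma}

{\bf Proof.} Fix a large integer $\kappa$ and put $d=\lceil S^{1/\kappa}\rceil.$ Let $\alpha,\beta\le\kappa$ be the least
positive integers with $d^\alpha\ge D$ and $d^\beta\ge B.$ Then $d^{\alpha+\beta}\le d^2S.$ Write
$$
G(y)=\sum_{k<D}\sum_{l<B}c_{k,l}\,y^k2^l,\qquad {\rm Re}\,c_{k,l},\ {\rm Im}\,c_{k,l}\in\{0,\pm1\}.
$$
Expanding $k$ and $l$ in base $d,$ we obtain a polynomial $Q$ in $\alpha+\beta$ variables, with coefficients $c_{k,l}$ and of degree less
than $d$ in each variable, such that
$$
G(y)=Q(y,y^d,\dots,y^{d^{\alpha-1}},2,2^d,\dots,2^{d^{\beta-1}}).
$$
By repeated squaring find $Y_{j,a}\in\DD_{t'}$ with $|Y_{j,a}|\le1$ and $|Y_{j,a}-y_j^{d^a}|=O(2^{-t'}),$ and put
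$$
g_j=Q(Y_{j,0},\dots,Y_{j,\alpha-1},2,2^d,\dots,2^{d^{\beta-1}}).
$$
Then $|g_j-G(y_j)|=O(dD2^{B-t'}),$ which is at most $2^{-t}$ for a suitable $t'=t+B+O(\log S).$

The number $2^{\alpha dt'}g_j$ is a Gaussian integer with $O(dt')$ bits. It is therefore determined by its residues modulo the odd
primes $\ell\le Cdt',$ where $C$ is a constant. For each pair $(j,\ell),$ reduce the arguments of $Q$ modulo $\ell$ and lift them to
Gaussian integers of modulus at most $2\ell.$ This gives $W=O(Jdt')=\tO(dS)$ points. The value of $Q$ at each of
them has $O(d\log S)$ bits. Hence all these values are found exactly by one application of Lemma \ref{ku}, with a common
modulus $r=2^{O(d\log S)},$ in $\tO((d^3S)^{1+\varepsilon})$ operations. We reduce each value modulo its prime $\ell$ and
recover the $g_j$ by Chinese remaindering. The reductions and the reconstruction take $\tO(d^2S)$ operations.
Since $\kappa$ and $\varepsilon$ are arbitrary, the lemma follows. \qed

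\begin{lemma}\label{prod}
Let $1\le h\le\sqrt n.$ Let $A(y)$ be a square matrix of fixed size whose entries are polynomials of bounded degree, with coefficients in
$\DD_{O(h)}$ of modulus at most $n^{O(1)}.$ Let $\sigma\in\DD_{O(n)},$ $|\sigma|=O(n),$ and $M=O(n).$ Then
$$
A(\sigma)A(\sigma+1)\cdots A(\sigma+M-1)
$$
can be computed to $O(n\log n)$ bits in $O(n^{4/3+\varepsilon}h^{1/3})$ bit operations.
\end{lemma}

{\bf Proof.} Put $m=\lceil(n^2/h)^{1/3}\rceil$ and $\Pi(y)=A(y)\cdots A(y+m-1).$ The entries of $\Pi$ have degree $O(m),$ and their
coefficients have $O(m(h+\log n))=O(n\log n)$ bits. A product tree gives $\Pi$ exactly in $\tO(m^2h)$ operations.

We need the values of $\Pi$ at $J=O(n/m)$ points $\sigma+jm.$ Rescale $y$ by a power of $2$ of size $O(n),$ so that these points
lie in the unit disc, and clear denominators. The bound for the size of the coefficients is unchanged. By Lemma \ref{eval} the values can be found to
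$t=O(n\log n)$ bits in
$$
\tO\bigl((m^2h+n^2/m)^{1+\varepsilon}\bigr)
$$
operations. A last, incomplete block is treated in the same way. We multiply the blocks, rounding to $t$ bits, in $\tO(n^2/m)$ operations.
Every product of consecutive blocks has norm at most $2^{O(n\log n)},$ so only $O(n\log n)$ bits are lost.
Finally, $m^2h+n^2/m=O(n^{4/3}h^{1/3}).$ \qed

\medskip

{\it Remark.} Lemma \ref{prod} does not apply to the series (\ref{hyp}) in general. The ratio of its consecutive terms depends on
$k$ as well as on $s+k,$ so different blocks are not values of one polynomial in one variable.

\section{Properties of weighted sums}

For an integer $L\ge1$ put $N=2L$ and
\begin{equation}
w(y)=\prod_{j>N}\Bigl(1-\frac{y^2}{j^2}\Bigr)=\frac{N!^2\sin\pi y}{\pi\prod_{|j|\le N}(y+j)},
\qquad\text{so that}\qquad \frac{w(y)}{w(y+1)}=\frac{N+1+y}{N-y}.
\label{w}
\end{equation}
Up to a constant factor, $w(y)$ is the binomial coefficient $\binom{2N}{N+y}.$ It is known that certain bilateral sums with such
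weights do not change when the summation variable is shifted (see \cite{bp}). We need an approximate version for finite sums.

\begin{lemma}\label{shift}
Let $F$ be an entire function with $|F(y)|\le C e^{|y|/10}.$ Let $l\ge0$ be a fixed integer, $\omega\in[-\pi,\pi],$ and
$H(y)=y^lw(y)e^{i\omega y}F(y).$ If $s$ and $s_0$ lie in a bounded set and $|s-s_0|\le1/4,$ then
$$
\sum_{|k|\le L}H(s+k)-\sum_{|k|\le L}H(s_0+k)=O(Ce^{-L/4}).
$$
\end{lemma}

{\bf Proof.} By the residue theorem the left-hand side equals
$$
\frac1{2i}\oint H(y)\,\frac{\sin\pi(s-s_0)}{\sin\pi(y-s)\,\sin\pi(y-s_0)}\,dy,
$$
taken over the boundary of the square with centre $s_0$ and with sides of length $2L+1$ parallel to the axes. On this boundary the
fraction is $O(e^{-2\pi|{\rm Im}\,y|}).$ Write $y=N(\xi+i\eta),$ so that $\max(|\xi|,|\eta|)=1/2+O(1/N).$ From
$|1-z|\le\exp(-{\rm Re}\,z+|z|^2/2)$ and (\ref{w}) we get
$$
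\log|w(y)|\le-{\rm Re}(y^2)\sum_{j>N}\frac1{j^2}+\frac{|y|^4}{6N^3}\le N\Bigl(\eta^2-\xi^2+\frac1{24}\Bigr)+O(1).
$$
Thus the integrand is $O(CN^le^{N\Phi}),$ where
$$
\Phi=\eta^2-\pi|\eta|-\xi^2+\frac1{24}+\frac1{10\sqrt2}.
$$
On all four sides $\eta^2-\pi|\eta|-\xi^2\le-1/4+O(1/N).$ Hence $N\Phi\le-0.27L+O(1),$ and the estimate follows. \qed

\medskip

The next lemma shows that a bounded number of such sums controls any solution of a recurrence. It is important that no assumption is
made on the size of the coefficients of the recurrence.

\begin{lemma}\label{norm}
For every integer $D\ge1$ there is a finite set $\Omega\subset[-\pi,\pi],$ with $e^{i\omega}\in\QQ(i)$ for $\omega\in\Omega,$ that has the following property.
Let $L\ge1,$ let $u_k=0$ for $|k|>L,$ and suppose that
$$
\sum_{j=0}^Dp_j(k)u_{k+j}=0\qquad\text{for all }k\in\ZZ,
$$
where $p_j\in\CC[k]$ have degree at most $D$ and are not all zero. Then
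$$
\max_k|u_k|\le4e^{L/8}\max_{\omega\in\Omega,\ 0\le l<D}\Bigl|\sum_kk^lu_ke^{ik\omega}\Bigr|.
$$
\end{lemma}

{\bf Proof.} Denote the maximum on the left by $U$ and the one on the right by $S.$ Put $T(\omega)=\sum u_ke^{ik\omega}$ and
$\nabla=(iL)^{-1}d/d\omega.$ Multiplying the recurrence by $e^{ik\omega}$ and summing over $k,$ we get
$\sum_je^{-ij\omega}p_j(L\nabla-j)T=0,$ that is,
\begin{equation}
\sum_{l=0}^DA_l(\omega)\nabla^lT(\omega)=0.
\label{eqT}
\end{equation}
Here the $A_l$ are polynomials in $e^{-i\omega}$ of degree at most $D,$ not all zero. Let $\|A_l\|$ be the sum of the moduli of the
coefficients. Then $|\nabla^jA_l|\le(D/L)^j\|A_l\|$ on the real line.

We first choose the constants. Fix $\lambda\in(0,\pi/2]$ with $c_0\lambda\le1/16.$ If $|z|=1$ and $|z-\alpha|\ge\eta,$ where $0<\eta\le1,$
then $|z-\alpha|\ge\frac\eta4(1+|\alpha|).$ So $|A_l(\omega)|\ge(\eta/4)^D\|A_l\|$ whenever $e^{-i\omega}$ is at distance at least $\eta$
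from the roots of $A_l.$ Hence there is $c=c(D)>0$ such that
\begin{equation}
|A_l(\omega)|\ge2c\|A_l\|,\qquad l=0,\dots,D,
\label{good}
\end{equation}
outside a set of measure at most $\lambda.$ Choose $G\ge2$ so large that
\begin{equation}
e^{D/G}-1+De^{D/G}/G<c,
\label{G}
\end{equation}
and put $R_0=G^{3(D^2+1)}.$ Rational points are dense on the unit circle, so we can take for $\Omega$ a finite set that comes
within $\min\{c/D,\,1/(16R_0)\}$ of every point of $[-\pi,\pi].$ These choices depend only on $D.$

Consider the values $R=G^{3j},$ $1\le j\le D^2+1.$ For each pair $l<l'$ with $A_lA_{l'}\ne0,$ the ratio
$\|A_l\|R^l/(\|A_{l'}\|R^{l'})$ lies in $[1/G,G]$ for at most one of them. There are at most $D^2$ pairs. Therefore for one of these $R$ and some $m$
we have $A_m\ne0$ and
\begin{equation}
\|A_l\|R^l\le G^{-1}\|A_m\|R^m\qquad(l\ne m).
\label{dom}
\end{equation}

Let $\omega$ satisfy (\ref{good}), and let $\omega_0$ be the nearest point of $\Omega.$ Then $|A_m(\omega_0)|\ge c\|A_m\|.$ Put
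$$
\mu=\max_{j\ge0}R^{-j}|\nabla^jT(\omega_0)|.
$$
The maximum exists, because $|\nabla^jT|\le(2L+1)U.$ Suppose that $\mu>0$ and that it is attained at an index $j$ with $D\le j\le L.$
Apply $\nabla^\nu$ to (\ref{eqT}), where $\nu=j-m,$ and evaluate at $\omega_0.$ The term $A_m\nabla^jT$ has modulus at least
$c\|A_m\|R^j\mu.$ We have
$$
\sum_{k=0}^\nu\binom\nu k\Bigl(\frac D{LR}\Bigr)^k\le e^{D/G}.
$$
So by the Leibniz rule and (\ref{dom}), the moduli of all the other terms add up to at most
$$
\bigl(e^{D/G}-1+De^{D/G}/G\bigr)\|A_m\|R^j\mu.
$$
This contradicts (\ref{G}). Thus $\mu=0,$ or the maximum is attained at some $j<D,$ or at some $j>L.$ Since $R\ge8>e^2,$ in all cases
$$
\mu\le S+(2L+1)e^{-2L}U.
$$
Taylor's formula gives $|T(\omega)|\le\mu e^{RL|\omega-\omega_0|}\le\mu e^{L/16}.$ This holds for all $\omega$ satisfying (\ref{good}), so by
Lemma \ref{remez}
$$
U\le\max|T|\le e^{L/8}\bigl(S+(2L+1)e^{-2L}U\bigr)\le e^{L/8}S+\tfrac34U.
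$$
The lemma is proved. \qed

\section{Proof of Proposition \ref{p1}}

Cut ${\mathcal C}$ into a fixed number of segments $[a,b],$ $a,b\in\QQ(i),$ so short that $|\log(u/a)|\le1/10$ on $[a,b]$ and that
$5|b-a|$ is less than the radius in (b). It suffices to compute, for each segment, the value at $y=s$ of the entire function
$$
F(y)=\int_a^b(u/a)^y\varphi_x(u)\,\frac{du}u,\qquad F(y)=O(e^{|y|/10}).
$$
All estimates in this section are uniform in $x$ and $s,$ and $n$ is assumed to be large.

\begin{lemma}\label{rec}
There are fixed polynomials $R_0,\dots,R_r\in\ZZ[i][y,x],$ $r\ge1,$ such that
\begin{equation}
\sum_{j=0}^rR_j(y,x)F(y+j)=0,
\label{eqF}
\end{equation}
and $R_0$ is a nonzero constant multiple of $c(x)P(-y).$
\end{lemma}

{\bf Proof.} Let $\rho\ge1$ be a bound for the order of ${\mathcal L}_x,$ and write
$$
(u-a)^\rho(u-b)^\rho{\mathcal L}_x=\sum_{j=0}^ru^jQ_j(\theta,x),\qquad Q_0=(ab)^\rho P_0.
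$$
Apply this operator to $\varphi_x,$ multiply by $(u/a)^y\,du/u,$ and integrate by parts over $[a,b].$ The coefficients of the operator vanish to order $\rho$ at
both ends, so there are no boundary terms. We obtain $\sum_ja^jQ_j(-y-j,x)F(y+j)=0,$ and it remains to clear a fixed denominator. \qed

\begin{lemma}\label{init}
If $y\in\DD_{O(1)}$ and $|y|=O(n),$ then $F(y)$ can be computed to $O(n\log n)$ bits in $\tO(nh)$ bit operations.
\end{lemma}

{\bf Proof.} The function $\psi(u)=(u/a)^y\varphi_x(u)/u$ is annihilated by the operator $\sum_ju^jP_j(\theta-y+1,x).$ This operator is nonzero by (a), and its coefficients have
$O(h+\log n)$ bits. The number of its singular points is bounded. Hence among a fixed finite set of points $u_0\in\QQ(i)$ with
$|u_0-a|\le|b-a|$ we can find an ordinary one.

On the disc $|u-u_0|\le4|b-a|$ the function $\psi$ is holomorphic and
bounded by $e^{O(n)},$ and $[a,b]$ lies in the concentric disc of half the radius. So it is enough to integrate $O(n\log n)$ terms of the Taylor series of $\psi$ at $u_0.$
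Binary splitting, applied to the recurrence for the Taylor coefficients, expresses this sum as a linear combination of the initial values of $\psi$ at $u_0.$
The coefficients of the combination lie in $\QQ(i),$ have $\tO(nh)$ bits, and are found exactly in $\tO(nh)$ operations.
By (c), the initial values can be computed to $\tO(nh)$ bits within the same time. \qed

\medskip

Equation (\ref{eqF}) relates values of $F$ only within one class modulo $\ZZ.$ We now pass from the class of a rational point to the class of $s.$

Let $Z$ be the set of zeros of $yP(-y)$ together with their integer translates. Moving $s$ by at most $2^{-2n},$ we may assume that $s\in\DD_{O(n)}$ is at distance at least
$2^{-3n}$ from $Z.$ From a fixed finite set of dyadic points outside $Z$ choose $s_0$ with $|s-s_0|\le1/4.$ Put $L=8n.$

Let $\sigma\in\{s,s_0\}.$ Extend a vector $v=(v_L,\dots,v_{L+r-1})\in\CC^r$ to a sequence by the equations
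$$
\sum_{j=0}^rR_j(\sigma+k,x)v_{k+j}=0,\qquad k=L-1,L-2,\dots,-L,
$$
and define the linear forms
$$
E_\sigma v=v_0,\qquad
\Lambda_\sigma^{l,\omega}v=\sum_{|k|\le L}(\sigma+k)^lw(\sigma+k)e^{i\omega(\sigma+k)}v_k.
$$

Take $\sigma=s,$ and put $u_k=w(s+k)v_k$ for $|k|\le L$ and $u_k=0$ otherwise. By (\ref{w}) and Lemma \ref{rec}, for $-L\le k\le L-r$ this sequence satisfies a nonzero
recurrence of order at most $r$ with polynomial coefficients of bounded degree. The recurrence holds trivially for $k<-L-r$ and for $k>L.$ After multiplication by a polynomial
vanishing at the remaining $2r$ values of $k,$ it holds for all $k\in\ZZ.$ So Lemma \ref{norm} applies, with $D$ and $\Omega$ independent of $n,$ $s,$ $x$ and $v.$

Let $\Lambda_\sigma$ be the linear map with components $\Lambda_\sigma^{l,\omega},$ $0\le l<D,$ $\omega\in\Omega.$ Its matrix has fixed size. Since $k=(s+k)-s,$ the sums in
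Lemma \ref{norm} are linear combinations of the components of $\Lambda_sv$ with bounded coefficients. Also $w(s)\to1$ as $n\to\infty.$ Consequently,
\begin{equation}
|E_sv|=O\bigl(e^{L/8}\|\Lambda_sv\|\bigr)\qquad\text{for all }v\in\CC^r.
\label{stable}
\end{equation}
Let $v^\sigma=(F(\sigma+L),\dots,F(\sigma+L+r-1)).$ By (\ref{eqF}), the sequence that extends $v^\sigma$ is $F(\sigma+k).$ Put $\beta=\Lambda_{s_0}v^{s_0}.$ Using Lemma \ref{shift}, we have
\begin{equation}
E_sv^s=F(s),\qquad\|v^s\|=O(e^{L/10}),\qquad\|\Lambda_sv^s-\beta\|=O(e^{-L/4}).
\label{close}
\end{equation}

Next we compute the matrices of $E_s,$ $\Lambda_s$ and $\Lambda_{s_0}.$ Fix $l$ and $\omega,$ put $W_k=w(\sigma+k)e^{i\omega(\sigma+k)},$ and consider the column
$$
z_k=\Bigl(W_kv_k,\ \dots,\ W_kv_{k+r-1},\ \sum_{j=k}^L(\sigma+j)^lW_jv_j\Bigr).
$$
By (\ref{w}) and (\ref{eqF}),
$$
z_k=\frac{A(\sigma+k)}{d(\sigma+k)}\,z_{k+1},
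$$
where $d(y)$ is a fixed multiple of $(N-y)R_0(y,x),$ and both the matrix $A(y)$ and the scalar $d(y)$ satisfy the hypotheses of Lemma \ref{prod}.
Here $k$ enters only through $\sigma+k.$ By (a) and the choice of $\sigma,$ all but $O(1)$ of the numbers $|d(\sigma+k)|,$ $|k|\le L,$ are bounded below by a positive constant, and the others
by $2^{-O(n)}.$ So their product is at least $2^{-O(n)}.$ The same is true of the denominator in the formula (\ref{w}) for $w(\sigma+L),$ which is also a
product of the form in Lemma \ref{prod}.

It follows that the entries of $\Lambda_\sigma$ have modulus at most $2^{O(n\log n)}$ and can be computed to $O(n\log n)$ bits in
$O(n^{4/3+\varepsilon}h^{1/3})$ operations. The same argument without the weights applies to $E_s.$ Lemma \ref{init} gives $v^{s_0},$ and hence $\beta,$ within the same time, because
$nh\le n^{4/3}h^{1/3}.$

Let $\widehat E,$ $\widehat\Lambda,$ $\widehat\beta$ be dyadic approximations of $E_s,$ $\Lambda_s,$ $\beta$ to $3L$ bits. Find exactly the vector $\widehat v$ that minimizes
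$$
\|\widehat\Lambda v-\widehat\beta\|^2+4^{-L}\|v\|^2.
$$
This amounts to solving a positive definite linear system of fixed size, and takes $\tO(n)$ operations. By (\ref{close}) the expression is $O(e^{-L/2})$ at $v=v^s.$ Hence
$\|\widehat v\|=O(2^L)$ and $\|\widehat\Lambda\widehat v-\widehat\beta\|=O(e^{-L/4}),$ and therefore $\|\Lambda_s(\widehat v-v^s)\|=O(e^{-L/4}).$ Now (\ref{stable}) gives
$$
|\widehat E\widehat v-F(s)|=O(e^{-L/8})=O(e^{-n}),
$$
and the proposition is proved. \qed

\medskip

Theorem \ref{t2} is the case ${\mathcal X}=\{0\},$ $h=1.$ Indeed, after multiplication by a power of $u$ and by an integer, any equation takes the form (\ref{ode}) with $P_0\ne0,$ and
condition (c) is Lemma \ref{burst}$(ii).$

\section{Proof of Theorem \ref{t1}}

Put $g(z)=f(1,z).$ This is a function (\ref{hyp}) with parameters in $\QQ(i).$ It is annihilated by $B(z\frac d{dz})-zA(z\frac d{dz}),$ where
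$A(t)=\prod(t+a_j)$ and $B(t)=t\prod(t+b_j-1)$ are taken at $s=1.$ Covering $K$ by finitely many pieces, we may assume that $x$ lies well inside a small closed disc ${\mathcal X}.$
Write $v=1-u$ and $\vartheta=v\,d/dv=\theta-d/du.$

If $s$ is an upper parameter, then $f$ is obtained from $g$ by multiplying the $k$-th coefficient by $(s)_k/k!.$ Hence
\begin{equation}
f(s,x)=\frac1{2\pi i}\oint(1-v)^{-s}g(x/v)\,\frac{dv}v.
\label{up}
\end{equation}
The contour is a simple closed polygon in $\CC\setminus[1,\infty)$ that surrounds $0$ and, if $p=q+1,$ the segment $[0,x].$ The formula holds for small $x$ by termwise integration, and in general by
analytic continuation. In this case we put $\varphi_x(u)=g(x/v)/v,$ which is annihilated by
$$
vB(-\vartheta-1)-xA(-\vartheta-1).
$$

If $s$ is a lower parameter, the multiplier is $k!/(s)_k=(s-1)\int_0^1u^{s-2}(1-u)^k\,du$ for ${\rm Re}\,s>1.$ Hence for all $s\notin\ZZ$
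\begin{equation}
f(s,x)=\frac{s-1}{e^{2\pi is}-1}\int_{\mathcal C}u^{s-2}g(xv)\,du,
\label{low}
\end{equation}
where ${\mathcal C}$ goes from $1$ towards $0$ along the real axis, once round $0$ in the positive direction along a small square, and back to $1.$ Moving $s$ by at most $2^{-2n},$ we may assume that the
factor before the integral is at most $2^{O(n)}$ in modulus. In this case we put $\varphi_x(u)=g(xv),$ which is annihilated by
$$
B(\vartheta)-xvA(\vartheta).
$$

Write either operator as a sum of terms $u^jQ(\theta).$ The term with the least $j$ is
$$
\pm c(x)\Bigl(\frac d{du}\Bigr)^{q+1}=\pm c(x)\,u^{-q-1}\theta(\theta-1)\cdots(\theta-q),
$$
where $c(x)=1-x$ if $p=q+1$ and $c(x)=1$ otherwise. After multiplication by $u^{q+1}$ and by a fixed integer we obtain an operator (\ref{ode}) that satisfies (a).
If ${\mathcal X}$ is small, one contour serves for all $x\in{\mathcal X},$ and (b) holds. Condition (c) follows from Lemma \ref{burst}$(i).$ So by (\ref{up}), (\ref{low}) and Proposition \ref{p1},
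for $x_0\in{\mathcal X}\cap\DD_h,$ $h\le\sqrt n,$ the value $f(s,x_0)$ can be computed to $O(n)$ bits in
\begin{equation}
O(n^{4/3+\varepsilon}h^{1/3})
\label{cost1}
\end{equation}
operations. The same holds for any fixed derivative of $f$ in $x.$ Indeed, such a derivative is a rational function of $s,$ bounded on $K,$ times a function (\ref{hyp}) with all parameters increased by the same integer.
If $x\in\QQ(i)$ is fixed, we regard it as part of the coefficients of the operator and take $h=1.$ This proves the second assertion of the theorem.

Now let $x$ be arbitrary, and put $h=\lceil n^{1/5}\rceil.$ Choose a nonzero $x_0\in\DD_h$ with $|x-x_0|\le2^{1-h},$ and expand
$$
f(s,x)=\sum_{k\ge0}f_k\,(x-x_0)^k.
$$
By Cauchy's inequalities $|f_k|\le C^{k+1},$ so it suffices to sum $M=O(n/h)$ terms. The hypergeometric differential equation expresses
$$
c(x_0)\,x_0^{q+1}(k+1)\cdots(k+q+1)\,f_{k+q+1}
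$$
as a linear combination of $f_{k-1},\dots,f_{k+q}$ whose coefficients are fixed polynomials in $k,$ $s$ and $x_0.$ Hence the partial sum is obtained from $f_0,\dots,f_q$ by applying a product
$V(M-1)\cdots V(0)$ and dividing by a scalar product of the same kind. Here $V(k)$ is a matrix of fixed size whose entries are polynomials in $k$ of bounded degree, with bounded coefficients in $\DD_{O(n)}.$
Products of consecutive factors have norm at most $2^{O(M\log M)}\le2^{O(n)}.$ Since $|x_0|\ge2^{-h},$ the divisor has modulus at least $2^{-O(hM)}=2^{-O(n)}.$
So a working precision of $O(n)$ bits is enough.

We evaluate these products by the method of \cite{bo,ch1}. With $m=\lceil\sqrt M\,\rceil,$ compute the polynomial matrix $V(k+m-1)\cdots V(k)$ by a product tree, rounding the coefficients to $O(n)$ bits.
Evaluate the rounded matrix exactly at $k=0,m,2m,\dots$ by a remainder tree. Then multiply the values and the fewer than $m$ remaining factors. The cost is
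\begin{equation}
\tO(nm)=\tO(n^{3/2}h^{-1/2}).
\label{cost2}
\end{equation}
For our choice of $h$ both (\ref{cost1}) and (\ref{cost2}) are $O(n^{7/5+\varepsilon}),$ and the theorem is proved. \qed

\medskip

For the corollaries we also need the gamma factors. For bounded $s$ with $1\le{\rm Re}\,s\le2,$ the series for the incomplete gamma function gives
$$
\Gamma(s)=n^se^{-n}\sum_{k=0}^{6n-1}\frac{n^k}{(s)_{k+1}}+O(ne^{-n}).
$$
The sum is the quotient of the two entries in the last column of the product in Lemma \ref{prod} with
$A(y)=\bigl(\begin{smallmatrix}n&1\\0&y\end{smallmatrix}\bigr),$ $\sigma=s$ and $M=6n.$ With the functional equation, this gives $1/\Gamma$ on any compact set within the required time.
For ${\rm Re}\,\nu\ge1$ we now apply Theorem \ref{t1} to
$$
J_\nu(x)=\frac{(x/2)^\nu}{\Gamma(\nu+1)}\,{}_0F_1\Bigl(;\nu+1;-\frac{x^2}4\Bigr),\qquad
\Gamma(\nu,x)=\Gamma(\nu)-\frac{x^\nu e^{-x}}\nu\,{}_1F_1(1;\nu+1;x),
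$$
and to the analogous formula for $I_\nu.$ Other values of $\nu$ are reached by a bounded number of steps of the recurrences in $\nu.$ Finally,
$$
Y_\nu=\frac{J_\nu\cos\pi\nu-J_{-\nu}}{\sin\pi\nu},\qquad K_\nu=\frac\pi2\,\frac{I_{-\nu}-I_\nu}{\sin\pi\nu},
$$
$$
D_\nu(x)=2^{\nu/2}\sqrt\pi\,e^{-x^2/4}\left(\frac{{}_1F_1\bigl(-\frac\nu2;\frac12;\frac{x^2}2\bigr)}{\Gamma\bigl(\frac{1-\nu}2\bigr)}
-\sqrt2\,x\,\frac{{}_1F_1\bigl(\frac{1-\nu}2;\frac32;\frac{x^2}2\bigr)}{\Gamma\bigl(-\frac\nu2\bigr)}\right).
$$
All these functions are entire in $\nu,$ so we may first move $\nu$ to distance at least $2^{-2n}$ from $\ZZ.$ The divisions then lose only $O(n)$ bits.
Corollaries \ref{c1} and \ref{c2} follow. \qed

\section{Concluding remarks}

It is instructive to compare the sizes of the blocks in the two methods. In the method of \cite{bo,ch1}, a block of $m$ terms is a polynomial with $O(m)$ coefficients of $n$ bits each, and the cost is about
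$$
mn+n^2/m\ge n^{3/2}.
$$
For the difference equation in the parameter with a rational argument, the coefficients of a block have only $\tO(m)$ bits. The cost is then about $m^2+n^2/m,$ which is of order $n^{4/3}$ at $m=n^{2/3}.$
With a second arbitrary parameter the block becomes a polynomial in two variables, the cost becomes $m^3+n^2/m,$ and we are back at $n^{3/2}.$ The argument $x$ escapes this loss because its
last digits can be restored through the differential equation.

Our algorithm depends on Lemma \ref{ku}, and we make no claim that it is practical. Two questions remain open.
Can ${}_2F_1(a,b;c;x)$ be computed in $O(n^{3/2-\delta})$ operations, for some $\delta>0,$ when all three parameters are arbitrary?
Can the exponents in Theorems \ref{t1} and \ref{t2} be lowered to $1+\varepsilon$?

\end{document}
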